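\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{Bounds on the Length of Functional\\ PIR Codes by Cancellation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{functional $k$-PIR code}, $s$ information bits are linearly encoded on a set of servers so that every linear combination of the bits has $k$ disjoint recovery sets. The main construction of Zhang, Etzion, and Yaakobi shows that $(2^r-p-1)t+2^r-2p-1$ servers suffice when $s=rt$, $k=2^r-2p$, and $0\le p<2^{r-2}$. Their proof deletes servers along a partial spread and then repairs the recovery sets in rounds. We give a short, self-contained proof in which the deleted servers are treated as additional requests. All the recovery sets for the enlarged list are written down at once, and a vector which is both stored and requested is then cancelled. No spread is needed, and the deleted vectors can be chosen freely.
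\end{abstract}

\section{Introduction}

\subsection{General Background}

Private information retrieval (PIR)~\cite{CGKS98} lets a user read an item of a database without revealing to any single server which item was read. Fazeli, Vardy, and Yaakobi~\cite{FVY15} showed that the $k$ copies of the database in a linear $k$-server protocol can be replaced by a code in which each information bit has $k$ disjoint recovery sets. These \emph{PIR codes} are close to the \emph{batch codes} of Ishai et al.~\cite{IKOS04}, where the $k$ requested bits may differ.

Zhang, Etzion, and Yaakobi~\cite{ZEY20} introduced the \emph{functional} versions of both families, in which a request is any linear combination of the information bits. Later work considered array codes~\cite{NaYa22}, larger fields~\cite{KRS25}, and requests for stored symbols~\cite{BGNY26}. Much attention went to the conjecture of~\cite{ZEY20} that the simplex code of dimension $r$ is a functional $2^{r-1}$-batch code. Partial results appear in~\cite{YoYa22,HKRS21}, and a proof is given in the recent preprints~\cite{Zab26,EsZa26}.

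Our subject is the main construction of~\cite{ZEY20}, which provides explicit functional PIR codes for every number of requests. We know of no earlier proof of its correctness other than the original one.

\subsection{Description of the Problem}

We identify a linear combination of $s$ information bits with its coefficient vector in $\F_2^s$, and write $[t]=\{1,\ldots,t\}$. A \emph{code} of dimension $s$ is a finite multiset $\cC$ of vectors of $\F_2^s$, called \emph{servers}. Two copies of a vector are different servers. The \emph{length} of $\cC$ is the number of its nonzero servers. Zero servers are allowed only for convenience, and discarding them changes no sum.

A \emph{recovery set} for a vector $v$ is a set of servers whose sum is $v$. The code \emph{serves} a multiset $\cQ$ of vectors, called \emph{requests}, if the members of $\cQ$ have pairwise disjoint recovery sets. It is a \emph{functional $k$-PIR code} if it serves $k$ copies of $v$ for every nonzero $v\in\F_2^s$. The least length of such a code is denoted by $FP(s,k)$.

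\subsection{Basic Results}

A server belongs to at most one of $k$ disjoint recovery sets, so deleting it gives the well-known inequality
\begin{equation}
\label{eq:mono}
FP(s,k-1)\le FP(s,k)-1 \qquad (k\ge2).
\end{equation}
Our only tool for the construction is the following lemma, in which $\uplus$ is the union of finite multisets, with multiplicities added.

\begin{lemma}[Cancellation]
\label{lem:cancel}
If $\cC\uplus\cD$ serves $\cQ\uplus\cD$, then $\cC$ serves $\cQ$.
\end{lemma}

\begin{IEEEproof}
The members of $\cD$ can be cancelled one at a time, so let $\cD=\{a\}$, and let $R$ be the recovery set of the added request $a$. If no request of $\cQ$ uses the added server $a$, we are done. If one does, then this server is not in $R$, and that request can use the servers of $R$ in its place. They have sum $a$, and no request of $\cQ$ was using them.
\end{IEEEproof}

\subsection{Contribution and Outline}

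In Section~\ref{sec:con} we prove~\cite[Theorem~8]{ZEY20}, which states that the punctured codes defined there are functional $(2^r-2p)$-PIR codes, and hence that
\begin{equation}
\label{eq:main}
FP(rt,2^r-2p)\le(2^r-p-1)t+2^r-2p-1
\end{equation}
for $r,t\ge1$ and $0\le p<2^{r-2}$.

The original proof first settles the case $p=0$. For $p>0$ it selects the deleted servers by an existence theorem for partial spreads~\cite{EtVa11}, and replaces each of them by two unused servers. The difficulty is that these two may have been deleted as well. This is handled by a procedure which looks for an undamaged pair of array entries in each round and moves sets of servers between entries. A counting invariant shows that the recovery sets are repaired when no such pair remains.

We put the deleted servers back and \emph{request} each of them. The enlarged code serves the enlarged list by an explicit formula, and Lemma~\ref{lem:cancel} finishes the proof. This removes the spread, the search for an order of repairs, the counting invariant, and the separate case $p=0$. The argument applies to all the codes of the original construction, and to more.

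The form of the code and the translation of its rows by the request are due to~\cite{ZEY20}. The exchange in Lemma~\ref{lem:cancel} is not new either. It is the substitution made in one repair step of~\cite{ZEY20}, and serving a stored symbol from its own server is a familiar device for batch codes; see~\cite{VaYa16,BGNY26}. The greedy choice of pairs used below is the one known from write-once memory codes~\cite{God87}. Our contribution is the reduction of the puncturing problem to cancellation.

Section~\ref{sec:con} also gives a formula for dimensions which are not multiples of $r$. In Section~\ref{sec:lower} we recover the exact values for $k=3,4$ from~\cite{ZEY20}, with a shorter count. The other lower bounds of that paper and its results on batch codes are not treated here. Section~\ref{sec:end} concludes.

\section{A Construction of Functional PIR Codes by Cancellation}
\label{sec:con}

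Let $r,t\ge1$ and $0\le p\le2^{r-2}$ be integers. Put $V=\F_2^r$ and identify $\F_2^{rt}$ with $V^t$. For $u\in V$, let $u^{(i)}\in V^t$ have $u$ in block $i$ and zero in the other blocks, and let $\overline{u}=(u,\ldots,u)$.

\begin{construction}
\label{con:main}
Let $A$ be any set of $p$ nonzero vectors of $V$. Choose disjoint pairs $P_a\subseteq V\setminus\{0\}$, $a\in A$, such that $P_a$ has sum $a$. This can be done greedily: $V$ splits into $2^{r-1}$ pairs with sum $a$, and at most $1+2(p-1)<2^{r-1}$ of them contain zero or a vector chosen earlier. Let $L$ be the set of the $2^r-2p$ vectors outside the chosen pairs. The code $\cC$ consists of
\begin{itemize}
\item a \emph{row} of servers $u^{(i)}$, $u\in V\setminus A$, for each $i\in[t]$;
\item a further server $\overline{u}$, called a \emph{leader}, for each $u\in L$.
\end{itemize}
One server in each row and one leader are zero, so the length of $\cC$ is $(2^r-p-1)t+2^r-2p-1$.
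\end{construction}

\begin{theorem}
\label{thm:main}
For every choice of $A$ and of the pairs $P_a$, the code $\cC$ is a functional $(2^r-2p)$-PIR code. In particular, (\ref{eq:main}) holds for all $r,t\ge1$ and $0\le p\le2^{r-2}$.
\end{theorem}

\begin{IEEEproof}
Let $\cQ$ consist of $|L|$ copies of $v=(v_1,\ldots,v_t)\in V^t$, and let $\cD=\{a^{(i)}:a\in A,\ i\in[t]\}$. In $\cC\uplus\cD$, row $i$ contains $u^{(i)}$ for every $u\in V$, so we can form the sets
\begin{align*}
R_u&=\{\overline{u}\}\cup\{(u+v_i)^{(i)}:i\in[t]\}, && u\in L,\\
R_{a,i}&=\{(u+v_i)^{(i)}:u\in P_a\}, && a\in A,\ i\in[t].
\end{align*}
The sum of $R_u$ is $v$, since $u$ occurs twice in each block. The sum of $R_{a,i}$ is $a^{(i)}$, since $v_i$ occurs twice. These sets are pairwise disjoint, because each leader is used once, $L$ and the pairs $P_a$ partition $V$, and $u\mapsto u+v_i$ is a bijection. Thus $\cC\uplus\cD$ serves $\cQ\uplus\cD$, and by Lemma~\ref{lem:cancel}, $\cC$ serves $\cQ$.
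\end{IEEEproof}

\begin{remark}
Construction~3 of~\cite{ZEY20} starts from $p$ disjoint triples $\{a_j,b_j,c_j\}$ of nonzero vectors with $a_j=b_j+c_j$, written there as subsets of $[r]$. It deletes $a_j$ from every row, and deletes the leaders of $b_j$ and $c_j$. This is the case $A=\{a_1,\ldots,a_p\}$, $P_{a_j}=\{b_j,c_j\}$ of Construction~\ref{con:main}. Hence Theorem~\ref{thm:main} contains~\cite[Theorem~8]{ZEY20} in full, including its cases $p=0$ and $p=1$, which are Theorems~5 and~6 there. Our proof does not need the pairs to avoid $A$.
\end{remark}

\begin{example}
Let $r=3$, $t=2$, and $p=1$. Write the vectors of $V$ as $0,\ldots,7$, with bitwise addition modulo~2, and take $A=\{3\}$ and $P_3=\{1,2\}$. The code has dimension $6$ and length $17$. For $v=(4,2)$, the proof gives the following array, in which the two servers of $\cD$ are boxed.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc|cc}
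u&0&3&4&5&6&7&1&2\\ \hline
\text{row }1&4&7&0&1&2&\boxed{3}&5&6\\
\text{row }2&2&1&6&7&4&5&\boxed{3}&0\\
\text{leader}&\overline{0}&\overline{3}&\overline{4}&\overline{5}&\overline{6}&\overline{7}&&
\end{array}
\]
Each of the six columns with a leader recovers $v$, and the last two entries of row $i$ recover $3^{(i)}$. Cancelling $3^{(1)}$ replaces it in $R_7$ by $5^{(1)}$ and $6^{(1)}$. Cancelling $3^{(2)}$ leaves the recovery sets of $v$ unchanged.
\end{example}

The freedom in the choice of $A$ makes it easy to treat the dimensions between multiples of $r$.

\begin{corollary}
\label{cor:dim}
For $t\ge1$, $0<r'<r$, and $0\le p\le2^{r-2}$,
\[
FP(rt+r',2^r-2p)\le(2^r-p-1)t+(2^r-2p-1)+(2^r-p-2^{r-r'}).
\]
\end{corollary}

\begin{IEEEproof}
Use Construction~\ref{con:main} with $t+1$ rows, taking $A$ among the $2^{r-1}$ vectors whose first coordinate is $1$. Erase the last $r-r'$ coordinates of every server. This map is linear and onto $\F_2^{rt+r'}$, so the image is again a functional $(2^r-2p)$-PIR code. The $2^{r-r'}$ vectors of $V$ which begin with $r'$ zeroes all lie outside $A$. Hence only $2^r-p-2^{r-r'}$ servers of the last row remain nonzero.
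\end{IEEEproof}

For $p=0$ this is~\cite[Remark~1]{ZEY20}, and for $r=3,4$ it gives the corresponding entries of~\cite[Table~I]{ZEY20}. Bounds for odd $k$ follow from~(\ref{eq:mono}).

\section{A Tight Lower Bound for Three and Four Requests}
\label{sec:lower}

Construction~\ref{con:main} is optimal for $r=2$ and $p=0$. This follows from the next bound, which is~\cite[Theorem~14]{ZEY20}. We keep the majority argument of that paper, but count ordered triples, which avoids its four cases and the Stirling numbers.

\begin{theorem}
\label{thm:lower}
For $s\ge2$, $FP(s,3)\ge\lceil 3(s+1)/2\rceil$.
\end{theorem}

\begin{IEEEproof}
Take a functional $3$-PIR code without zero servers. Its servers span $\F_2^s$, so after a change of basis they are the $s$ unit vectors and a set $U$ of $m$ further servers. For $v\ne0$ choose disjoint recovery sets $R_1,R_2,R_3$, and let $w_j$ be the sum of $U_j=R_j\cap U$. The vectors $v+w_j$ are sums of disjoint sets of unit vectors. Hence $v$ is the coordinatewise majority of $w_1,w_2,w_3$, and it is determined by the sets $U_j$, in any order.

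Since $v\neq0$, at most one of the disjoint sets $U_j$ is empty, so they have six different orderings. There are $4^m$ ordered triples of disjoint subsets of $U$. Therefore $4^m\ge6(2^s-1)>2^{s+2}$. Thus $2m\ge s+3$, and the length $s+m$ is at least $3(s+1)/2$.
\end{IEEEproof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:dim} with $r=2$ and $p=0$ give $FP(2t,4)\le3t+3$ and $FP(2t+1,4)\le3t+5$. With Theorem~\ref{thm:lower} and~(\ref{eq:mono}), this yields~\cite[Corollary~16]{ZEY20}.

\begin{corollary}
\label{cor:exact}
For $t\ge1$ we have $FP(2t,3)=3t+2$, $FP(2t,4)=3t+3$, and
\[
3t+3\le FP(2t+1,3)\le FP(2t+1,4)-1\le3t+4 .
\]
\end{corollary}

\section{Conclusions and Open Problems}
\label{sec:end}

A set of servers can be deleted from a code whenever their contents can be recovered alongside the actual requests. For the codes of Zhang, Etzion, and Yaakobi, this condition is verified by translating one partition of $\F_2^r$ into singletons and pairs. Two questions are left open here.
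\begin{enumerate}
\item Lemma~\ref{lem:cancel} does not require the requests to be equal. Can it be used to obtain short explicit functional batch codes?
\item Corollary~\ref{cor:exact} leaves two possible values for $FP(2t+1,3)$. Which one is correct for large $t$?
\end{enumerate}

\end{document}
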